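# Relaxation of surface energies with adatoms for arbitrary Borel densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroccia, Cristoferi and Dietrich computed the lower semicontinuous envelope of $\int_{\partial^*E}\psi(u)\,d\mathcal H^{n-1}$ for convex non-decreasing $\psi$. We solve this problem for densities that depend in an arbitrary Borel way on position, normal, finitely many phases and finitely many adatom species, assuming only two-sided bounds of the usual kind. The envelope contains a new term, carried by an $(n-1)$-dimensional set of "traps" that need not be rectifiable. If the density is continuous in position, there are no traps. For two phases the envelope is then an explicit convex functional of the pair $(D1_E,\mu)$.

## 1. Introduction

Write $\mathcal H=\mathcal H^{n-1}$, with $n\ge2$.

### Known results

Let $F(E,\mu)=\int_{\partial^*E}\psi(u)\,d\mathcal H$ if $\mu=u\mathcal H\llcorner\partial^*E$, and $F=\infty$ otherwise. The main theorem of Caroccia, Cristoferi and Dietrich [CCD] concerns convex non-decreasing $\psi:[0,\infty)\to(0,\infty)$. It states that the envelope of $F$, for $L^1$ convergence of sets and vague convergence of measures, is

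$$\int_{\partial^*E}\overline\psi(u)\,d\mathcal H+\Theta\,\mu^s(\mathbb R^n).\tag{1}$$

Here $\overline\psi$ is the convex subadditive envelope of $\psi$, and $\Theta=\lim_{s\to\infty}\overline\psi(s)/s$.

The most general extension I know is due to Caroccia and Cristoferi [CC]. They allow a Borel function $\psi(s)$ with $\inf\psi>0$, and replace the perimeter by a lower semicontinuous reference energy with a "wriggling" property. For interfaces this corresponds to densities of the special form $\varphi(x,\nu)\psi(s/\varphi(x,\nu))$, and the answer again has the form (1). They also treat diffuse approximations.

Cristoferi and Fissore [CF] treat $\psi(s)$ on planar graphs with elasticity. They name anisotropy and several species as cases under investigation. Related integral representations are known for partitions without adatoms [AB] and for lattice surfactant models [ACS].

We remove the structural assumptions from the sharp-interface problem. We do not consider elasticity or diffuse approximations.

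### Setting

Let $\Omega\subset\mathbb R^n$ be open, let $T\subset\mathbb R$ be a finite set of at least two phases, and let $d\ge1$ be the number of species. Put $\mathbf 1=(1,\dots,1)$, and $|s|=\mathbf 1\cdot s$ for $s\in\mathbb R_+^d=[0,\infty)^d$. Inequalities between vectors are componentwise. Balls are open, and $\omega$ is the volume of the unit ball of $\mathbb R^{n-1}$.

A *partition* is a function $\chi\in BV_{\rm loc}(\Omega;T)$. On its jump set $J_\chi$ we write $z_\chi=(\chi^+,\chi^-,\nu_\chi)$. Off $J_\chi$, the value $\chi(x)$ means the approximate limit, which exists $\mathcal H$-a.e. For $z=(a,b,\nu)$ with $a\ne b$ and $\nu\in S^{n-1}$, let $\pi_{x,z}$ equal $a$ on $\{y:(y-x)\cdot\nu>0\}$ and $b$ elsewhere.

The density $\psi(x,z,s)\in(0,\infty]$ is a Borel function, invariant under $(a,b,\nu)\mapsto(b,a,-\nu)$. Our only standing assumption is that, for some constants $0<\alpha\le\beta<\infty$,

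$$\psi(x,z,s)\ge\alpha,\qquad \psi(x,z,0)\le\beta .$$

Let $\mathcal M$ be the set of non-negative Radon measures on $\Omega$. It carries the vague topology, given by duality with $C_c(\Omega)$, which is metrizable. For $\mu\in\mathcal M^d$ put

$$F(\chi,\mu)=\int_{J_\chi}\psi(x,z_\chi,u)\,d\mathcal H\quad\text{if }\mu=u\mathcal H\llcorner J_\chi,$$

and $F=\infty$ otherwise. Let $\overline F$ be the lower semicontinuous envelope of $F$ for the product of the $L^1_{\rm loc}$ and vague topologies. Lower semicontinuity of perimeter gives $\overline F=\infty$ when $\mathcal H(J_\chi)=\infty$.

A *configuration* is a triple $(\chi,\mu,e)$ in which $\mu=u\mathcal H\llcorner J_\chi$ and $e=\psi(x,z_\chi,u)\mathcal H\llcorner J_\chi$ are locally finite.

Call a chemical potential $\lambda\in\mathbb R^d$ *stable at $x$* if there are $B_r(x)\Subset\Omega$ and $M<\infty$ such that

$$(e-\lambda\cdot\mu)(B)\ge-M\quad\text{for all configurations and all balls }B\subset B_r(x).\tag{2}$$

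The stable potentials form a convex set that contains $0$ and is closed under decreasing $\lambda$. Let $\Lambda(x)$ be its interior. Thus $\lambda\in\Lambda(x)$ exactly when $\lambda+\delta\mathbf 1$ is stable at $x$ for some $\delta>0$. The set $U_\lambda=\{x:\lambda\in\Lambda(x)\}$ is open.

For a ball $B\Subset\Omega$ define

$$I_\lambda(\chi,B)=\inf\{(e-\lambda\cdot\mu)(B):(w,\mu,e)\text{ a configuration},\ \{w\ne\chi\}\Subset B\}.$$

Then set

$$\gamma(x,z,\lambda)=\liminf_{r\to0}\frac{I_\lambda(\pi_{x,z},B_r(x))}{\omega r^{n-1}},$$

$$g(x,z,s)=\sup_{\lambda\in\Lambda(x)\cap\mathbb Q^d}\{\lambda\cdot s+\gamma(x,z,\lambda)\},\qquad \Theta(x,s)=\sup_{\lambda\in\Lambda(x)}\lambda\cdot s .$$

We write $|\mu|=\mathbf 1\cdot\mu$ and $\int\Theta(x,d\mu)=\int\Theta(x,d\mu/d|\mu|)\,d|\mu|$. A Borel set is called *σ-finite* if it is σ-finite for $\mathcal H$.

### New results

**Theorem A (arbitrary densities).** There are a σ-finite set $\Sigma\subset\Omega$ and a function $h\ge0$, depending only on $\psi$, such that whenever $\mathcal H(J_\chi)<\infty$ and $\mu\in\mathcal M^d$,

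$$\overline F(\chi,\mu)=\int_{J_\chi}g(x,z_\chi,u)\,d\mathcal H+\int_{\Sigma\setminus J_\chi}h(x,\chi,u)\,d\mathcal H+\int_\Omega\Theta(x,d\mu^s).\tag{3}$$

Here $\mu=u\mathcal H\llcorner(J_\chi\cup\Sigma)+\mu^s$ is the Lebesgue decomposition, and

$$h(x,a,s)=\sup_{\lambda\in\Lambda(x)\cap\mathbb Q^d}\{\lambda\cdot s+\kappa(x,a,\lambda)\}.$$

The function $\kappa$ is determined as follows. For every Borel $S\subset\Sigma$ with $\mathcal H(S)<\infty$,

$$\kappa(x,a,\lambda)=\lim_{r\to0}\frac{I_\lambda(a,B_r(x))}{\mathcal H(S\cap B_r(x))}\quad\text{for $\mathcal H$-a.e. }x\in S\cap U_\lambda.\tag{4}$$

Any larger σ-finite set may replace $\Sigma$. Recovery sequences can be chosen with $|\{\chi_k\ne\chi\}|\to0$, so (3) also holds for global $L^1$ convergence.

Next consider the following continuity condition.

**(C)** For each $R$, the functions $x\mapsto\min\{\psi(x,z,s),R\}$, with $z$ arbitrary and $|s|\le R$, are equicontinuous.

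It holds for every continuous $\psi$, and for every Borel $\psi$ independent of $x$.

A superscript $y$ will refer to the frozen density $\psi(y,\cdot,\cdot)$ on $\mathbb R^n$. A *bubble* is a frozen configuration whose partition is constant outside a bounded set. Let $\Lambda_0(y)$ be the set of $\lambda$ such that $(e^y-\lambda\cdot\mu)(\mathbb R^n)\ge0$ for all bubbles.

**Theorem B (no traps).** Under (C) one can take $\Sigma=\emptyset$. Moreover, $\Lambda(x)$ is the interior of $\{\lambda:\lambda\in\Lambda_0(y)\text{ for all $y$ near }x\}$, and

$$\gamma(x,z,\lambda)=I^x_\lambda(\pi_{0,z},B_1)/\omega\qquad\text{for }\lambda\in\Lambda(x).$$

For two phases, write $\chi=1_E$ and $\psi(x,\nu,s)=\psi(x,(1,0,\nu),s)$. Let $\nu_E$ be the inner normal. No symmetry in $\nu$ is assumed.

**Theorem C (explicit formula).** Assume (C) and $T=\{0,1\}$. Let $\mathcal W(x)$ be the set of $(\xi,\lambda)\in\mathbb R^n\times\mathbb R^d$ such that

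$$\xi\cdot\nu+\lambda\cdot s\le\psi(y,\nu,s)\quad\text{for all }\nu,s\text{ and all $y$ in some neighbourhood of }x.$$

Put $\Psi(x,p,s)=\sup_{(\xi,\lambda)\in\mathcal W(x)}(\xi\cdot p+\lambda\cdot s)$. Then, for $E$ of finite perimeter in $\Omega$ and $\mu=u\mathcal H\llcorner\partial^*E+\mu^s$,

$$\overline F(E,\mu)=\int_{\Omega\cap\partial^*E}\Psi(x,\nu_E,u)\,d\mathcal H+\int_\Omega\Psi(x,0,d\mu^s).$$

If $\psi$ does not depend on $x$, then $\Psi$ is the largest lower semicontinuous sublinear function of $(p,s)$ lying below $\psi$ on $S^{n-1}\times\mathbb R^d_+$.

For the densities of [CCD], $\mathcal W=\{(\xi,\lambda):|\xi|+\lambda s\le\psi(s)\ \forall s\}$. So $\Psi(\nu,\cdot)$ is the supremum of the affine minorants of $\psi$ with non-negative intercept. This is $\overline\psi$ by [CCD, Appendix A], and we recover (1).

Section 6 shows that relaxing separately in $\nu$ and in $s$ gives the wrong answer. It also shows that the middle term of (3) is necessary, and that $\Sigma$ cannot always be chosen rectifiable.

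### Method and tools

In place of the wriggling construction of [CCD], we prove that $\overline F(\chi,\cdot)$ is always convex and compute its Legendre transform. Combining decomposability with duality for functionals of measures is in the spirit of Bouchitté and Valadier [BV]. Lemma 6 adapts the global method of [BFM]. Condition (2) is akin to Schmidt's isoperimetric conditions for perimeters with measure data [S].

We use the basic theory of $BV$ functions, the coarea formula and the Besicovitch differentiation theorem [AFP]. We also use three standard facts.

* **Relative isoperimetry.** If $|D\cap B_r|\le|B_r|/2$, then $|D\cap B_r|\le Cr\,P(D;B_r)$.
* **Densities** [AFP, Theorem 2.56]. For $\sigma\in\mathcal M$, the set $S_\sigma=\{x:\limsup_{r\to0}r^{1-n}\sigma(B_r(x))>0\}$ is σ-finite, and $\sigma\llcorner S_\sigma^c$ vanishes on σ-finite sets.
* **Vitali–Besicovitch** [M, Theorem 2.8]. Let $\sigma$ be a Radon measure. If each point of an arbitrary set $Y$ is the centre of arbitrarily small closed balls of a family, then a disjoint subfamily covers $\sigma$-almost all of $Y$.

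## 2. Cutting and pasting

Let $\mathcal L$ be the closure of the set of configurations, and put $\mathcal L(\chi)=\{(\mu,e):(\chi,\mu,e)\in\mathcal L\}$. The *bare* configuration $(\chi,0,e_\chi)$ is the one with $u=0$. It satisfies $e_\chi\le\beta\mathcal H\llcorner J_\chi$.

Inequality (2) extends to all of $\mathcal L$. To see this, approximate $B$ from inside by concentric balls whose boundaries are null for the limit measures.

Let $\Delta(\chi,\chi')$ be the set of points at which $\{\chi\ne\chi'\}$ does not have density zero.

Take configurations $c=(\chi,\mu,e)$ and $c'=(\chi',\mu',e')$. Let $V\Subset\Omega$ be open, with $\mathcal H(\partial V)<\infty$ and $\mathcal H(\partial V\cap J_\chi)=0$. We *paste $c'$ into $c$ in $V$* by using $c'$ in $V$, using $c$ outside $V$, and putting $u=0$ on $\partial V$. The result is a configuration

$$\big(\chi_V,\ \mu'\llcorner V+\mu\llcorner V^c,\ e'\llcorner V+e\llcorner V^c+\rho\big).\tag{5}$$

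Its *seam* $\rho$ satisfies $0\le\rho\le\beta\mathcal H\llcorner(\partial V\cap\Delta(\chi,\chi'))$, because a point outside $\Delta(\chi,\chi')\cup J_\chi$ cannot be a jump point of $\chi_V$.

For compact $K$, put $K_t=\{\operatorname{dist}(\cdot,K)<t\}$.

**Lemma 1.** Let configurations $c_k$ and $c_k'$ converge to $(\chi,\mu,e)$ and $(\chi',\mu',e')$, and let $K_r\Subset\Omega$. There is $t\in(0,r)$ such that $c'_k$ can be pasted into $c_k$ in $V=K_t$ for all $k$, the set $\partial V$ is null for the limit measures, and the seams satisfy

$$\liminf_k\rho_k(\Omega)\le\frac\beta r\,\big|\{\chi\ne\chi'\}\cap (K_r\setminus K)\big|.$$

Along a subsequence, the pasted configurations converge to a triple of the form (5), with $\rho(\Omega)$ obeying the same bound.

*Proof.* For a.e. $t$, the set $\{\operatorname{dist}(\cdot,K)=t\}$ has finite $\mathcal H$-measure and is null for the limit measures and for every $\mathcal H\llcorner J_{\chi_k}$. It contains $\partial K_t$. The coarea formula and Fatou's lemma give

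$$\int_0^r\liminf_k\mathcal H\big(\partial K_t\cap\Delta(\chi_k,\chi'_k)\big)\,dt\le\big|\{\chi\ne\chi'\}\cap(K_r\setminus K)\big|.$$

Choose an admissible $t$ at which the integrand is at most its mean. ∎

**Lemma 2.** If $\mathcal H(J_\chi)<\infty$, then $\overline F(\chi,\mu)=\inf\{e(\Omega):(\mu,e)\in\mathcal L(\chi)\}$. Recovery sequences can be chosen with $|\{\chi_k\ne\chi\}|\to0$.

*Proof.* The inequality $\ge$ follows from vague compactness of the energy measures and lower semicontinuity of total mass.

Conversely, let $c'_k\to(\chi,\mu,e)$. Paste $c_k'$ into the bare configuration in a set $V\supset K$ given by Lemma 1. Along a subsequence, the adatom measures tend to $\mu\llcorner V$ and the total energies tend to $e(V)+e_\chi(V^c)$. Since $V\Subset\Omega$, the partitions differ from $\chi$ on sets of vanishing volume. Let $K$ exhaust $\Omega$ and diagonalize. ∎

**Lemma 3 (exchange).** Let $(\mu,e)\in\mathcal L(\chi)$ and $(\mu',e')\in\mathcal L(\chi')$. If $Z$ is a Borel set with $\mathcal H(Z\cap\Delta(\chi,\chi'))=0$, then

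$$(\mu,e)\llcorner Z^c+(\mu',e')\llcorner Z\in\mathcal L(\chi).$$

In particular, $Z$ may be any Borel set when $\chi=\chi'$.

*Proof.* The set $D=\{\chi\ne\chi'\}$ has locally finite perimeter. Fix sequences of configurations converging to the two triples. First let $Z=K$ be a compact set of one of the following two types.

(i) $\mathcal H(K)=0$. Cover $K$ by finitely many balls centred in $K$, with $\sum r_i^{n-1}$ arbitrarily small. Adjust the radii so that the spheres are null for all the measures involved. Pasting in the union $V$ of these balls produces seams of mass at most $C\sum r_i^{n-1}$.

(ii) $K\cap\Delta(\chi,\chi')=\emptyset$, and for some $r_0>0$ we have $|D\cap B_r(x)|\le|B_r|/2$ for all $x\in K$ and $r\le r_0$. Cover $K_r$ by balls of radius $2r$, centred in $K$, with bounded overlap. Relative isoperimetry gives

$$r^{-1}|D\cap K_r|\le C\,P(D;K_{2r})\longrightarrow C\,P(D;K)=0\qquad(r\to0).$$

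The last equality holds because $K\cap\partial^*D=\emptyset$. Paste using Lemma 1.

In both cases we obtain elements (5) of $\mathcal L$ in which $V$ shrinks to $K$ and $\rho(\Omega)\to0$. Also $\chi_V\to\chi$, because $|D\cap K|=0$. Since $\mathcal L$ is closed, the lemma holds for $K$.

By inner regularity, a general $Z$ is a countable disjoint union of compact sets of these two types, up to a set null for $|\mu|+e+|\mu'|+e'$. Exchange on them successively and pass to the limit. ∎

## 3. The Legendre transform as a measure

For Borel sets $Z\Subset U_\lambda$ define

$$\tau^\chi_\lambda(Z)=\inf\{(e-\lambda\cdot\mu)(Z):(\mu,e)\in\mathcal L(\chi)\}.$$

We drop the indices when they are clear.

**Lemma 4.** The set function $\tau_\lambda^\chi$ is a signed Radon measure on $U_\lambda$, and $\tau^\chi_\lambda\le e_\chi$. If $\mathcal H(Z\cap\Delta(\chi,\chi'))=0$, then $\tau^\chi_\lambda(Z)=\tau_\lambda^{\chi'}(Z)$.

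*Proof.* The bare configuration gives $\tau\le e_\chi$. Let $Z\subset B_r(x)$, with $B_r(x)$ as in (2). Exchanging with the bare configuration off $Z$ gives $\tau(Z)\ge-M-e_\chi(B_r(x))$.

Lemma 3 gives finite additivity and the last assertion. So $e_\chi-\tau$ is non-negative, finitely additive and finite on compact sets. It is countably subadditive, being a supremum of signed measures. Hence it is a measure. ∎

The next lemma is the reason that traps have dimension $n-1$.

**Lemma 5.** There is a σ-finite set $S$ such that $\tau^\chi_\lambda\ll\mathcal H\llcorner S$.

*Proof.* Fix $(\mu',e')\in\mathcal L(\chi)$ and put $\sigma=|\mu'|+e'$. Let $Z\Subset U_\lambda$ be a Borel set with $\mathcal H(Z\cap S_\sigma)=0$. We claim that

$$(\mu,e)+(\mu',e')\llcorner Z\in\mathcal L(\chi)\quad\text{for every }(\mu,e)\in\mathcal L(\chi).\tag{6}$$

Take configurations $(\chi_k,\mu_k,e_k)\to(\chi,\mu,e)$, and set

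$$D_k=\{\chi_k\ne\chi\},\qquad Z_k=(Z\cap S_\sigma)\cup\big(Z\setminus(\Delta(\chi_k,\chi)\cup J_{\chi_k})\big).$$

The measures $\mu_k$ and $e_k$ vanish on $Z_k$. Lemma 3 therefore gives $(\mu_k,e_k)+(\mu',e')\llcorner Z_k\in\mathcal L(\chi_k)$. So it suffices to prove $\sigma(Z\setminus Z_k)\to0$.

Both $J_{\chi_k}$ and the essential boundary of $D_k$ are σ-finite, hence null for $\sigma\llcorner S_\sigma^c$. It remains to estimate $\sigma(D_k^{(1)}\cap Z\setminus S_\sigma)$, where $D_k^{(1)}$ is the set of points of density one.

Fix an open set $O$ with $Z\Subset O\Subset\Omega$. Then $|D_k\cap O|\to0$. Also $P(D_k;O)$ is bounded, because $\psi\ge\alpha$. For $\varepsilon>0$ and small $\delta>0$ put

$$Y=\{x\in Z:\sigma(B_r(x))\le\varepsilon r^{n-1}\text{ for all }r\le5\delta\}.$$

If $\delta$ is small enough, then $\sigma(Z\setminus(S_\sigma\cup Y))<\varepsilon$.

For large $k$ we have $|D_k\cap O|<|B_\delta|/2$. Each $x\in Y\cap D_k^{(1)}$ is then the centre of a ball of radius $r_x<\delta$ that is exactly half filled by $D_k$. Relative isoperimetry gives $r_x^{n-1}\le CP(D_k;B_{r_x}(x))$. By the $5r$-covering lemma,

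$$\sigma(Y\cap D_k^{(1)})\le C\varepsilon P(D_k;O)\le C'\varepsilon .$$

This proves (6).

Apply (6) $j$ times, starting from the bare configuration. We get $\tau(Z)\le e_\chi(Z)+j(e'-\lambda\cdot\mu')(Z)$ for all $j$. Since $\tau(Z)$ is finite,

$$(e'-\lambda\cdot\mu')(Z)\ge0.\tag{7}$$

Now take a compact exhaustion $(K^i)$ of $U_\lambda$, and choose $(\mu_i,e_i)\in\mathcal L(\chi)$ with $(e_i-\lambda\cdot\mu_i-\tau)(K^i)\le1/i$. The measures $e_i-\lambda\cdot\mu_i-\tau$ are non-negative, so they tend to zero on every $Z\Subset U_\lambda$.

Put $S=J_\chi\cup\bigcup_iS_{|\mu_i|+e_i}$. If $\mathcal H(Z\cap S)=0$, then (7) gives $0\le\tau(Z)\le e_\chi(Z)=0$. ∎

**Lemma 6.** For balls $B\Subset U_\lambda$ we have $I_\lambda(\chi,B)\le\tau_\lambda^\chi(B)$. For every $\sigma\in\mathcal M$ and $\sigma$-a.e. $x\in U_\lambda$,

$$\lim_{r\to0}\frac{\tau^\chi_\lambda(B_r(x))-I_\lambda(\chi,B_r(x))}{\sigma(B_r(x))}=0 .$$

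*Proof.* Let $(\mu,e)\in\mathcal L(\chi)$. Use Lemma 1 to paste an approximating sequence into the bare configuration, in a concentric ball $V\Subset B$. This gives

$$I_\lambda(\chi,B)\le(e-\lambda\cdot\mu)(V)+e_\chi(B\setminus V).$$

Letting $V\uparrow B$ and minimizing over $(\mu,e)$ proves the first assertion.

For the second, work in a ball $B_0\Subset U_\lambda$ on which (2) holds for some $\lambda+\delta\mathbf 1$ with $\delta>0$. Fix $\varepsilon>0$ and a compact set $K\subset B_0$. Call a ball $B$ *bad* if

$$I_\lambda(\chi,B)<\tau(B)-\varepsilon\sigma(B).$$

Let $Y$ be the set of points of $K$ that are centres of arbitrarily small bad balls. It suffices to show that $Y$ is $\sigma$-null. Suppose instead that its outer measure is $2\eta>0$.

A bad ball remains bad when its radius is slightly decreased, by using the same competitor. So we may restrict to bad balls with $\sigma$-null boundary. For each large $j$, the Vitali–Besicovitch theorem gives finitely many bad balls, centred in $K$, with disjoint closures and radii at most $1/j$, whose union $W_j$ satisfies $\sigma(W_j)\ge\eta$.

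In each of these balls insert into $\chi$ a competitor that witnesses its badness. Call the resulting partition $w_j$.

Fix any $(\mu,e)\in\mathcal L(\chi)$. Lemma 3 with $Z=W_j^c$ gives $(\mu_j,e_j)\in\mathcal L(w_j)$ that agrees with the competitors in $W_j$ and with $(\mu,e)$ elsewhere. Since $\tau\le e-\lambda\cdot\mu$,

$$(e_j-\lambda\cdot\mu_j)(B_0)\le(e-\lambda\cdot\mu)(B_0)-\varepsilon\eta.\tag{8}$$

Together with (2) for $\lambda+\delta\mathbf 1$, this bounds $|\mu_j|(B_0)$, and hence $e_j(B_0)$. So the sets $\{w_j\ne\chi\}$ have bounded perimeter. The isoperimetric inequality, applied in each small ball, gives $|\{w_j\ne\chi\}|\le C/j$.

A subsequence of $(\mu_j,e_j)$ therefore converges to an element of $\mathcal L(\chi)$. The masses of $B_0$ converge, since all changes take place in a fixed compact subset of $B_0$. By (8),

$$\tau(B_0)\le(e-\lambda\cdot\mu)(B_0)-\varepsilon\eta.$$

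Minimizing over $(\mu,e)$ gives a contradiction. ∎

Let $\Sigma$ be any σ-finite set such that $\tau^a_\lambda\ll\mathcal H\llcorner\Sigma$ for all constant partitions $a\in T$ and all $\lambda\in\mathbb Q^d$. Such a set exists by Lemma 5. Let $\kappa(\cdot,a,\lambda)\le0$ be the density of $\tau_\lambda^a$.

Lemma 6 and the differentiation theorem give (4). For $\lambda<0$ we have $\tau^a_\lambda=0$, and we take $\kappa=0$. Letting $\lambda\uparrow0$ shows that $h\ge0$. In the same way $g\ge0$ and $\Theta\ge0$.

**Proposition 7.** For every partition $\chi$ and every $\lambda\in\mathbb Q^d$,

$$\tau^\chi_\lambda=\gamma(x,z_\chi,\lambda)\,\mathcal H\llcorner J_\chi+\kappa(x,\chi,\lambda)\,\mathcal H\llcorner(\Sigma\setminus J_\chi)\quad\text{on }U_\lambda.$$

*Proof.* On the set where $\chi$ has approximate limit $a$, Lemma 4 gives $\tau^\chi_\lambda=\tau_\lambda^a$. The remaining points outside $J_\chi$ form an $\mathcal H$-null set, which $\tau^\chi_\lambda$ does not charge by Lemma 5.

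For a.e. $x\in J_\chi$ we have $\mathcal H(J_\chi\cap B_r(x))\sim\omega r^{n-1}$. By Lemmas 5 and 6, the restriction of $\tau^\chi_\lambda$ to $J_\chi$ therefore has $\mathcal H$-density

$$\lim_{r\to0}I_\lambda(\chi,B_r(x))/(\omega r^{n-1}).$$

To identify this limit, let $\chi_1,\chi_2$ be partitions and let $A=B_{(1+\eta)r}(x)\setminus B_r(x)$. Take a competitor for $\chi_2$ in $B_r(x)$, bare outside that ball, and paste it into the bare configuration of $\chi_1$. Lemma 1, for constant sequences and $K=\overline B_r(x)$, gives

$$I_\lambda(\chi_1,B_{(1+\eta)r}(x))\le I_\lambda(\chi_2,B_r(x))+\beta\mathcal H\big((J_{\chi_1}\cup J_{\chi_2})\cap A\big)+\frac{\beta}{\eta r}|\{\chi_1\ne\chi_2\}\cap A|.$$

Apply this to $\chi$ and $\pi_{x,z_\chi(x)}$, in both orders. For a.e. $x\in J_\chi$ and $0<\eta<1$, the last two terms are at most $C\eta r^{n-1}+o(r^{n-1})$. Let $r\to0$ and then $\eta\to0$. The density equals $\gamma(x,z_\chi(x),\lambda)$, which is in particular measurable. ∎

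## 4. Proof of Theorem A

We first show that adatoms can be added anywhere at the price $\Theta$.

**Lemma 8.** If $\mathcal H(J_\chi)<\infty$ and $\mu,\mu'\in\mathcal M^d$, then

$$\overline F(\chi,\mu+\mu')\le\overline F(\chi,\mu)+\int\Theta(x,d\mu').$$

*Proof.* Fix $x$. Let $A$ be the set of $(m,t)\in\mathbb R^d_+\times\mathbb R_+$ such that adding $(m\delta_x,t\delta_x)$ to the two measures maps $\mathcal L$ into itself. It suffices to test this on configurations. The set $A$ is closed, contains $0$, and is closed under addition. Hence $A_0=\{v:\mathbb R_+v\subset A\}$ is a closed convex cone.

*Claim: if $\lambda$ is not stable at $x$, then $A_0$ contains some $(m,t)\ne0$ with $t\le\lambda\cdot m$.*

There are configurations $c_j$ and balls $B^j\subset B_{1/j}(x)$ with $(e_j-\lambda\cdot\mu_j)(B^j)\to-\infty$. Thus $M_j=(|\mu_j|+e_j)(B^j)\to\infty$.

Fix $\eta>0$. The measure $|\mu_j|+e_j$ charges only countably many hyperplanes, since distinct hyperplanes meet in an $\mathcal H$-null set. So we can cut $B^j$ by parallel hyperplanes into $\lfloor M_j/\eta\rfloor$ open slabs of equal mass. One of them, $V_j$, satisfies $(e_j-\lambda\cdot\mu_j)(V_j)\le0$. Along a subsequence,

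$$(\mu_j,e_j)(V_j)\to(m_\eta,t_\eta),\qquad |m_\eta|+t_\eta=\eta,\qquad t_\eta\le\lambda\cdot m_\eta .$$

Let $c$ be any configuration. Shrink the convex sets $V_j$ slightly, so that pasting into $c$ is allowed and the limit above is unchanged. Paste $c_j$ into $c$ in $V_j$. Since $\mathcal H(\partial V_j)\to0$ and the measures of $c$ have no atoms, the limit is $c$ with $(m_\eta,t_\eta)\delta_x$ added. Hence $(m_\eta,t_\eta)\in A$.

Since $A$ is closed and contains the positive integer multiples of its elements, every limit point of $(m_\eta,t_\eta)/\eta$ as $\eta\to0$ lies in $A_0$. This proves the claim.

The function $\Theta'(m)=\inf\{t:(m,t)\in A_0\}\in[0,\infty]$ is sublinear and lower semicontinuous on $\mathbb R^d$. It is therefore the supremum of its linear minorants $m\mapsto\lambda\cdot m$.

For such a $\lambda$ and any $\delta>0$, the potential $\lambda-\delta\mathbf 1$ is stable at $x$. Otherwise the claim gives a nonzero $(m,t)\in A_0$ with

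$$t\le\lambda\cdot m-\delta|m|\le t-\delta|m|,$$

which forces $m=0$ and then $t=0$. It follows that $\Theta'\le\Theta(x,\cdot)$ on $\mathbb R_+^d$. By Lemma 2, the assertion holds when $\mu'$ is a finite sum of atoms.

For general $\mu'$, put $q=d\mu'/d|\mu'|$. Split a large compact set into finitely many Borel sets $Z_i$ of small diameter on which $q$ has small oscillation. Discard the null ones. Choose $x_i\in Z_i$ at which $\Theta(x,q(x))$ is at most its $|\mu'|$-mean over $Z_i$. The measures $\sum_i|\mu'|(Z_i)q(x_i)\delta_{x_i}$ approximate $\mu'$ vaguely and cost at most $\int\Theta(x,d\mu')$. Conclude by lower semicontinuity of $\overline F$. ∎

Now fix $\chi$ with $\mathcal H(J_\chi)<\infty$.

**Lower bound.** Let $\mathfrak e_\mu(Z)$ be the right side of (3) with all integrals restricted to $Z$. Consider densities with respect to $\mathcal H\llcorner(J_\chi\cup\Sigma)+|\mu^s|$. By Proposition 7, the density of $\mathfrak e_\mu$ at $x$ is the supremum, over $\lambda\in\Lambda(x)\cap\mathbb Q^d$, of the densities of $\tau^\chi_\lambda+\lambda\cdot\mu$. In particular,

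$$\tau^\chi_\lambda+\lambda\cdot\mu\le\mathfrak e_\mu\quad\text{on }U_\lambda,\qquad\lambda\in\mathbb Q^d.\tag{9}$$

If $(\mu,e)\in\mathcal L(\chi)$, then $e\ge\tau^\chi_\lambda+\lambda\cdot\mu$ on $U_\lambda$ by definition. Taking the countable supremum gives

$$e\ge\mathfrak e_\mu.\tag{10}$$

Lemma 2 now yields $\overline F(\chi,\mu)\ge\mathfrak e_\mu(\Omega)$.

**Convexity of $\overline F(\chi,\cdot)$.** Let $(\mu_i,e_i)\in\mathcal L(\chi)$ for $i=1,2$, and let $N$ be the countable set of all their atoms. Exchanging with the bare configuration on $N$ shows that $(\mu_i,e_i)\llcorner N^c\in\mathcal L(\chi)$.

Split $\Omega$ into countably many relatively compact Borel sets of diameter at most $1/j$. By Lyapunov's convexity theorem, each piece has a subset that carries exactly half of its mass for each of these finitely many non-atomic measures. Exchange on the union of these subsets and let $j\to\infty$. This gives

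$$\tfrac12\textstyle\sum_i(\mu_i,e_i)\llcorner N^c\in\mathcal L(\chi).$$

By (10), $\int_N\Theta(x,d\mu_i)\le e_i(N)$. Restoring the atoms with Lemma 8, we obtain

$$\overline F\big(\chi,\tfrac12(\mu_1+\mu_2)\big)\le\tfrac12\big(e_1(\Omega)+e_2(\Omega)\big).$$

Thus $\overline F(\chi,\cdot)$ is midpoint convex. Being lower semicontinuous, it is convex.

**Upper bound.** Extend $\overline F(\chi,\cdot)$ by $+\infty$ outside the vaguely closed cone $\mathcal M^d$. It is convex, lower semicontinuous and finite at $0$. By the Fenchel–Moreau theorem it is the supremum of its affine minorants

$$\mu'\mapsto c+\int f\cdot d\mu',\qquad c\in\mathbb R,\quad f\in C_c(\Omega;\mathbb R^d).$$

Fix such a minorant. We must show that $c+\int f\cdot d\mu\le\mathfrak e_\mu(\Omega)$.

Test the minorant on $\mu'=jm\delta_x$, use Lemma 8, and let $j\to\infty$. This gives $f(x)\cdot m\le\Theta(x,m)$ for all $m\in\mathbb R^d_+$. Since $\Lambda(x)$ is convex and closed under decreasing $\lambda$, it follows that $f(x)\in\overline{\Lambda(x)}$. Hence $f(x)-\varepsilon\mathbf 1\in\Lambda(x)$ for every $\varepsilon>0$.

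Take a compact set $K\supset\operatorname{supp}f$. Split it into finitely many Borel sets $Z_i$, and choose $\lambda_i\in\mathbb Q^d$, so that

$$f-2\varepsilon\mathbf 1\le\lambda_i\le f-\varepsilon\mathbf 1\quad\text{on }\overline{Z_i}.$$

Then $Z_i\Subset U_{\lambda_i}$. By Lemma 3 there is $(\mu',e')\in\mathcal L(\chi)$, bare outside $K$, with

$$\sum_i(e'-\lambda_i\cdot\mu')(Z_i)\le\sum_i\tau^\chi_{\lambda_i}(Z_i)+\varepsilon.$$

Using Lemma 2 and then (9), we find

$$\begin{aligned}
c&\le e'(\Omega)-\int f\cdot d\mu'\le\sum_i\tau_{\lambda_i}^\chi(Z_i)+\varepsilon+e_\chi(K^c)\\
&\le\mathfrak e_\mu(\Omega)-\int f\cdot d\mu+2\varepsilon|\mu|(K)+\varepsilon+e_\chi(K^c).
\end{aligned}$$

Let $\varepsilon\to0$, and then let $K$ exhaust $\Omega$. This proves (3). The assertion on recovery sequences is in Lemma 2. ∎

## 5. Densities continuous in position

### Proof of Theorem B

Let $\Lambda_*(x)$ denote the interior described in the statement.

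**Step 1: $\Lambda(x)\subset\Lambda_*(x)$.** Stability at $x$ implies stability at nearby points. So it suffices to show that any $\lambda\notin\Lambda_0(y)$ is unstable at $y$.

Take a bubble with $(e^y-\lambda\cdot\mu)(\mathbb R^n)<0$. Reset $u$ to $0$ wherever $|u|$ or $\psi(y,z,u)$ exceeds a large constant $R$. By dominated convergence, the value remains negative.

By (C), there is $c>0$ such that a copy scaled by $\ell$ and placed sufficiently near $y$ has true value of $e-\lambda\cdot\mu$ at most $-c\ell^{n-1}$. Every fixed ball around $y$ holds on the order of $\ell^{-n}$ disjoint copies. Letting $\ell\to0$ shows that (2) fails.

**Step 2: freezing.** Let $\lambda\in\Lambda_*(x)$ and $\varepsilon>0$. We claim that, for all $y,y'$ near $x$ and all $z,s$,

$$\min\{\psi(y',z,s)-\lambda\cdot s,\ \psi(y',z,0)\}\le\psi(y,z,s)-\lambda\cdot s+\varepsilon.\tag{11}$$

Choose $\delta>0$ with $\lambda+\delta\mathbf 1\in\Lambda_0(y)$ for $y$ near $x$. Test this on a thin flat cylinder that has one face of type $z$ with density $s$ and is otherwise bare. We get

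$$\psi(y,z,s)-\lambda\cdot s\ge\delta|s|-\beta.\tag{12}$$

If the left side of (12) is at least $\beta$, then (11) is trivial. Otherwise $|s|\le2\beta/\delta$, and $\psi(y,z,s)\le\beta+\lambda\cdot s$ is bounded. In that case (11) follows from (C).

Consequently, near $x$ we can convert a configuration for the true density into one for the density frozen at $x$, and conversely. We keep the partition and reset $u$ to $0$ wherever the second entry of the minimum is smaller. The value of $e-\lambda\cdot\mu$ increases by at most $\varepsilon$ times the interface area.

**Step 3: stability and absence of traps.** Let $\lambda\in\Lambda_*(x)$, and choose $t>1$ with $t\lambda\in\Lambda_*(x)$. Apply Step 2 to $t\lambda$ with $\varepsilon=(t-1)\alpha$. If $(w,\mu,e)$ is a configuration with $w$ constant outside a small ball around $x$, then

$$(e-t\lambda\cdot\mu)(\Omega)\ge-\varepsilon\mathcal H(J_w)\ge-(t-1)e(\Omega).$$

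Hence $(e-\lambda\cdot\mu)(\Omega)\ge0$. Pasting an arbitrary configuration into a constant one now gives

$$(e-\lambda\cdot\mu)(B)\ge-\beta\mathcal H(\partial B)\tag{13}$$

for all balls $B$ in a neighbourhood of $x$. So $\lambda$ is stable at $x$, and $\Lambda_*(x)=\Lambda(x)$.

For these balls we also have $0=I_\lambda(a,B)\le\tau^a_\lambda(B)$, by Lemma 6. Since $\tau_\lambda^a\le0$, it follows that $\tau^a_\lambda=0$. Thus we may take $\Sigma=\emptyset$.

**Step 4: the formula for $\gamma$.** Rescaling a fixed frozen competitor and applying Step 2 gives $\omega\gamma\le I^x_\lambda(\pi_{0,z},B_1)$.

Conversely, in $I_\lambda(\pi_{x,z},B_r(x))$ it suffices to consider competitors of value at most $\beta\omega r^{n-1}$. Apply (13) to $\lambda+\delta\mathbf 1\in\Lambda(x)$. It shows that their adatom mass in $B_r(x)$ is at most $Cr^{n-1}$. The same bound follows for their energy and their interface area. For small $r$, Step 2 and scaling give

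$$r^{n-1}I^x_\lambda(\pi_{0,z},B_1)\le I_\lambda(\pi_{x,z},B_r(x))+C\varepsilon r^{n-1}.$$

Let $r\to0$ and then $\varepsilon\to0$. ∎

### Proof of Theorem C

We use Minkowski's existence theorem [Sch, Theorem 8.2.1]: if distinct unit vectors $\nu_i$ span $\mathbb R^n$, and $t_i>0$ satisfy $\sum t_i\nu_i=0$, then some convex polytope has facets with normals $\nu_i$ and areas $t_i$.

**Lemma 9.** Let $f:S^{n-1}\to\mathbb R$ satisfy $\sum_Q\mathcal H(Q)f(\nu_Q)\ge0$ for every convex polytope with non-empty interior. Here the sum runs over the facets $Q$, with inner normals $\nu_Q$. Then there is $\xi\in\mathbb R^n$ with $\xi\cdot\nu\le f(\nu)$ for all $\nu$.

*Proof.* By compactness it suffices to solve any finite subsystem that includes the positive and negative coordinate directions. If such a subsystem has no solution, Farkas' lemma gives $t_i\ge0$ with $\sum t_i\nu_i=0$ and $\sum t_if(\nu_i)<0$.

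Add the same small number to the weights of these $2n$ directions. Both relations persist, and the normals with positive weight now span $\mathbb R^n$. Minkowski's theorem gives a contradiction. ∎

Fix $x$ and $\lambda\in\Lambda(x)$. Put

$$\varphi(\nu)=\inf_s\{\psi(x,\nu,s)-\lambda\cdot s\},\qquad C_\lambda=\{\xi:\xi\cdot\nu\le\varphi(\nu)\text{ for all }\nu\}.$$

By (12), $|\varphi|\le\beta$. Polytopes with a constant density on each facet and finite energy are bubbles, and $\lambda\in\Lambda_0(x)$. So $\varphi$ satisfies the hypothesis of Lemma 9, and $C_\lambda\ne\emptyset$. We claim that

$$\gamma(x,\nu,\lambda)=\max_{\xi\in C_\lambda}\xi\cdot\nu.\tag{14}$$

Fix $\nu$ and write $\gamma$ for the left side. Let $\xi\in C_\lambda$. Every competitor $E$ in the frozen cell problem satisfies

$$(e^x-\lambda\cdot\mu)(B_1)\ge\xi\cdot D1_E(B_1)=\omega\,\xi\cdot\nu.$$

Thus $\gamma\ge\xi\cdot\nu$. Since also $\gamma\le\beta$, it is finite.

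For the reverse inequality, let $P$ be a convex polytope with a facet $Q_0$ of inner normal $-\nu$. Attach to the half-space $\{y\cdot\nu>0\}$ finitely many disjoint homothetic copies of $P$ inside $B_1$, with their bases (the copies of $Q_0$) in $\nu^\perp$.

The bases can be made to cover all but an arbitrarily small part of the disc $B_1\cap\nu^\perp$. Indeed, the copies already placed meet $\nu^\perp$ only in their bases. So any compact part of the uncovered disc is at positive distance from them and from $\partial B_1$. A fine periodic array of new copies covers a fraction of that part bounded below in terms of $P$ alone, and we iterate.

Use nearly optimal densities on the exposed facets, and $u=0$ on the uncovered part of the disc. In the limit we obtain

$$\gamma\,\mathcal H(Q_0)\le\sum_{Q\ne Q_0}\mathcal H(Q)\varphi(\nu_Q).$$

Define $f=\varphi$ except at $-\nu$, where $f(-\nu)=\min\{\varphi(-\nu),-\gamma\}$. We have shown that $f$ satisfies the hypothesis of Lemma 9. The resulting $\xi$ lies in $C_\lambda$ and satisfies $\xi\cdot\nu\ge\gamma$. This proves (14).

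Let $\mathcal W'=\{(\xi,\lambda):\lambda\in\Lambda(x),\ \xi\in C_\lambda\}$. By (14), $g(x,\nu,s)$ is the support function of $\mathcal W'$ at $(\nu,s)$. The restriction to rational $\lambda$ is harmless, because $C_\lambda$ grows when $\lambda$ decreases. Since each $C_\lambda$ is non-empty, $\Theta(x,s)$ is the same support function at $(0,s)$.

It remains to show that $\mathcal W'$ and $\mathcal W(x)$ have the same closure.

Let $(\xi,\lambda)\in\mathcal W(x)$. Every bubble satisfies $D1_E(\mathbb R^n)=0$, so $\lambda\in\Lambda_0(y)$ for all $y$ near $x$. Hence $(\xi,\lambda-\delta\mathbf 1)\in\mathcal W'$ for every $\delta>0$.

Conversely, let $(\xi,\lambda)\in\mathcal W'$ and $\varepsilon>0$. By (11) with $y'=x$, for all $y$ near $x$,

$$\xi\cdot\nu+\lambda\cdot s\le\psi(y,\nu,s)+\varepsilon\le(1+\varepsilon/\alpha)\psi(y,\nu,s).$$

Thus $(\xi,\lambda)/(1+\varepsilon/\alpha)\in\mathcal W(x)$. Theorems A and B now give Theorem C. ∎

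## 6. Examples

In Examples 1, 3 and 4 there are two phases and one species.

**Example 1: the normal and the density relax jointly.** Let $\psi(\nu,s)=1+s\|\nu\|_{\ell^1}$. For fixed $\nu$, it is convex and subadditive in $s$. For fixed $s$, it is the restriction of a norm to the sphere. So relaxing in either variable alone leaves it unchanged.

However, $\mathcal W=\{|\xi|\le1,\ \lambda\le1\}$, and Theorem C gives

$$\overline F(E,\mu)=P(E;\Omega)+\mu(\Omega).$$

The anisotropy disappears completely.

**Example 2: isotropic multiphase energies.** Let $\psi=\psi_{ab}(s)$, and put $\varphi_\lambda(a,b)=\inf_s\{\psi_{ab}(s)-\lambda\cdot s\}$. Testing on balls shows that

$$\Lambda_0=\{\lambda:\varphi_\lambda(a,b)\ge0\text{ for all }a\ne b\}.$$

For $\lambda\in\Lambda_0$, let $d_\lambda$ be the shortest-path distance on $T$ with edge lengths $\varphi_\lambda$. The frozen cell problem has value $\omega\,d_\lambda(a,b)$. Thin parallel layers give the upper bound. For the lower bound, take a competitor $w$ and put $v=d_\lambda(w,b)$. Its value is at least $|Dv|(B_1)\ge\nu\cdot Dv(B_1)=\omega\,d_\lambda(a,b)$. Hence

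$$g(a,b,s)=\sup_{\lambda\in\Lambda_0}\{\lambda\cdot s+d_\lambda(a,b)\},\qquad\Theta(s)=\sup_{\lambda\in\Lambda_0}\lambda\cdot s.$$

**Example 3: traps occur.** Let $\Omega=\mathbb R^n$, let $\Pi$ be a hyperplane, and set

$$\psi(x,s)=1+3\,(s-1_\Pi(x))^+.$$

This density is isotropic, and it is convex and non-decreasing in $s$. Since $e-3\mu\ge-3\mathcal H\llcorner\Pi$, the potential $3$ is stable everywhere. Larger potentials are not, as one sees by taking $u$ large. So $\Lambda(x)=(-\infty,3)$.

For $\lambda<3$ we have $\inf_s(\psi-\lambda s)=1-\lambda^+1_\Pi$. The divergence theorem on each side of $\Pi$ gives $P(E)\ge2\mathcal H(\partial^*E\cap\Pi)$ for bounded $E$. Thin cylinders with one face in $\Pi$ attain this asymptotically. Therefore

$$I_\lambda(0,B)=-(\lambda-2)^+\mathcal H(\Pi\cap B).$$

Theorem A, with $\Sigma\supset\Pi$, gives

$$\overline F(\emptyset,u\mathcal H\llcorner\Pi)=\int_\Pi\max\{2u,\,3u-1\}\,d\mathcal H.$$

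There is no interface, yet the energy is not positively homogeneous in $\mu$. So no formula with only the first and third terms of (3) can hold.

**Example 4: unrectifiable traps.** Let $\Omega=\mathbb R^2$ and let $D_0$ be the unit disc. Put $D_{k+1}=\bigcup_c(c+D_k/4)$, where $c$ ranges over $(\pm\frac12,0)$ and $(0,\pm\frac12)$. Then $P(D_k)=2\pi$. The set $C=\bigcap_k\overline{D_k}$ is a similar copy of the four-corner Cantor set, which is purely unrectifiable.

Choose a smooth divergence-free field $X$ on $\overline{D_0}\setminus D_1$ that equals, on each of the five circles, the outer unit normal of the corresponding disc. This is possible because the fluxes balance. Extend $X$ self-similarly to $D_0\setminus C$, and by $x/|x|^2$ outside $D_0$. Let $\beta=\sup|X|$.

Put $\psi(x,\nu,s)=1$ if $s\le1$ and, for some $k$, both $x\in\partial D_k$ and $\nu=\nu_{D_k}(x)$. Otherwise put $\psi=\beta+2s$.

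Replace $X$ in each disc of $D_k$ by the linear radial field with the same boundary values. This gives a Lipschitz field $X_k$ with $|X_k|\le\beta$ and $\int|\operatorname{div}X_k|=2\pi$.

Let $E$ be a bounded set of finite perimeter. Let $G$ be the part of $\partial^*E$ that lies on some $\partial D_j$ and has the same inner normal. Apply the divergence theorem to $X_k$ and let $k\to\infty$. We obtain

$$\mathcal H(G)\le2\pi+\beta\,\mathcal H(\partial^*E\setminus G).$$

Hence $(e-2\mu)(\mathbb R^2)\ge-2\pi$ for every configuration with bounded $E$. By pasting into the empty set, the potential $2$ is stable everywhere. So $\Theta(x,1)\ge2$.

The pairs $(D_k,\mathcal H\llcorner\partial D_k)$ have energy $2\pi$. A subsequence converges to $(\emptyset,\mu)$, where $\mu$ has mass $2\pi$ and is carried by $C$. Thus $\overline F(\emptyset,\mu)\le2\pi$.

If $\mathcal H(\Sigma\cap C)=0$, then $\mu=\mu^s$, and (3) gives $\overline F(\emptyset,\mu)\ge4\pi$, a contradiction. Every admissible $\Sigma$ therefore contains a purely unrectifiable set of positive length.
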